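\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
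\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{On the growth of the chromatic number of structured Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chromatic number; Finite groups of Lie type; Perverse sheaves; Shift graphs.}

\begin{document}
\begin{abstract}
We study the Cayley graph of a Chevalley group of rank $r$ over $\FF_q$ with respect to an irreducible subvariety of codimension $m$. For $m<r$ we raise the lower bound $q^{(r-m)/2}$ of Bardestani and Mallahi-Karai for its chromatic number to $q^{(r-m+1)/2}$, which is optimal for $\SL_{r+1}$ whenever $r-m$ is odd. In arbitrary codimension we prove a trichotomy: the chromatic number is at most $3$, or grows like an iterated logarithm of $q$, or grows at least like $\sqrt q$. We also show that the graph on $\SL_n(\FF_q)$ or $\GL_n(\FF_q)$, $q$ odd, that joins matrices with singular sum has chromatic number of order $q^{n(n-1)/2}$.
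\end{abstract}
\maketitle

\section{Introduction}
Given a group $G$ and a subset $S$ not containing $1$, we write $\Cay(G,S)$ for the undirected graph on $G$ with edges $\{x,xs\}$, $s\in S$, and $\chi$ for the chromatic number. Babai~\cite{Babai} looked for Cayley graphs with small chromatic number, and Alon~\cite{Alon} estimated it for random $S$. Here $S$ will be defined by polynomial equations.

Let $\GG$ be a simple, simply connected Chevalley group of rank $r$. Let $\SS\subseteq\GG$ be a closed subscheme over $\mathbb Z$ whose generic fibre is geometrically irreducible, has codimension $m$, and does not contain $1$. We may take $\SS$ reduced. For $q=p^f$ put
\[ \G_{\GG,\SS}(\FF_q)=\Cay(\GG(\FF_q),\SS(\FF_q)). \]
In statements about these graphs, $p$ is sufficiently large, and implied constants depend only on $\GG$ and $\SS$.

Bardestani and Mallahi-Karai~\cite{BMK} combined Gowers' mixing inequality~\cite{Gowers} with the Lang--Weil bound to prove that $\chi(\G_{\GG,\SS}(\FF_q))\gg q^{(r-m)/2}$. They asked how sharp this is, and what happens for $m\ge r$. We know of no later improvement in this generality. Our first result concerns the first question.

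\begin{theorem}\label{main}
Suppose that $1\le m<r$. Then
\[ \chi(\G_{\GG,\SS}(\FF_q))\gg q^{\frac{r-m+1}{2}}. \]
Conversely, $\GG=\SL_{r+1}$ contains an $\SS$ of codimension $m$ such that $\chi(\G_{\GG,\SS}(\FF_q))\ll q^{\lceil (r-m+1)/2\rceil}$ for all $q\equiv3\pmod 4$.
\end{theorem}

\begin{remark}
The exponent is therefore optimal when $r-m$ is odd. When $r-m$ is even, a factor $q^{1/2}$ separates the two bounds, and we have not been able to remove it. The difficulty lies in types $A$ and $C$. For the other types the lower bound follows from the argument of~\cite{BMK} and the full strength of~\cite{LS}, and we make no claim of optimality there.
\end{remark}

For $m\ge r$ the codimension no longer governs the growth. Let $\HH_j$ be the closed subgroup generated by $\SS^{-j}\SS^j$. These groups are connected and increase with $j$. Define the {\bf depth} of $\SS$ as the least $k\ge0$ with $\SS\subseteq\HH_{k+1}$, or $\infty$ if there is none. We say that $\SS$ \emph{generates} $\GG$ if it lies in no proper closed subgroup. Write $\log^{(k)}$ for the $k$-fold iterate of $\log_2$.

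\begin{theorem}\label{tri}
Let $\SS$ have any codimension and depth $k$, and put $\chi_q=\chi(\G_{\GG,\SS}(\FF_q))$.
\begin{enumerate}
\item[(a)] If $k=0$, then $\chi_q\gg q^{1/2}$.
\item[(b)] If $k=1$, then $\chi_q\asymp\log q$. If $2\le k<\infty$, then $\chi_q=(1+o(1))\log^{(k)}q$.
\item[(c)] If $k=\infty$, then $\chi_q\le3$.
\end{enumerate}
The upper bounds hold for every $q=p^f$. If $\SS$ generates $\GG$, then $k<\infty$ and the lower bounds also hold for every $q=p^f$. In general they hold whenever $f$ is divisible by a certain integer $f_0=f_0(\GG,\SS)$.
\end{theorem}

By compactness we obtain the following criterion. In~\cite{BMK} the chromatic number over $\overline{\FF}_p$ was shown to be infinite for $m<r$.

\begin{corollary}
For large $p$, the chromatic number of $\G_{\GG,\SS}(\overline{\FF}_p)$ is infinite if $\SS$ has finite depth, and is at most $3$ otherwise.
\end{corollary}

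\begin{example}
(1) Let $P\subset\SL_{r+1}$ be the stabilizer of a coordinate line, and let $s\notin P$ be an integral point. Then $\SS=sP$ has codimension $r$ and depth $1$. So Theorem~\ref{main} fails for $m=r$.

(2) Let $s\in\SL_n$ send $e_{i+1}$ to $e_i$ and $e_1$ to $(-1)^{n-1}e_n$, and let $\SS$ be the line $\{s(1+tE_{12})\}$. Then $\HH_j$ is generated by the root subgroups of $E_{12},\dots,E_{j,j+1}$ for $j<n$, and $\HH_n=\SL_n$. The depth is $n-1$, so every positive depth occurs.

(3) The surface $g_{11}g_{22}+g_{12}g_{21}=0$ in $\SL_2$ has depth $0$. The map $x\mapsto[x\operatorname{diag}(1,-1)x^{-1}]\in\PP(\mathfrak{sl}_2)$ is a homomorphism from its graph to the orthogonal polarity graph, which has chromatic number $O(\sqrt q)$ for square $q$~\cite{PTT}. So (a) is sharp.

(4) The curve $\{\operatorname{diag}(-t^2,-(t+1)^2,t^{-2}(t+1)^{-2})\}\subset\SL_3$ has depth $0$, but its graph is bipartite for $q\equiv3\pmod4$. So some condition on $q$ is needed when $\SS$ does not generate $\GG$.
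\end{example}

The iterated logarithms come from the colouring of arc graphs, due to Harner and Entringer~\cite{HE} and Poljak and R\"odl~\cite{PR}. Iterated arc graphs play a similar role for infinite stable graphs in work of Halevi, Kaplan and Shelah~\cite{HKS}. Our lower bounds in Theorem~\ref{tri} rest on a non-abelian Weil bound, Theorem~\ref{weil}. Its closest predecessors are Tao's algebraic regularity lemma~\cite{Tao} and the group version of Pillay and Stonestrom~\cite{PS}, which saves $q^{-1/8}$ for dense definable sets. Forey, Fres\'an and Kowalski~\cite{FFK} used perverse sheaves to bound Fourier coefficients on commutative groups.

Finally we turn to the example that motivated~\cite{BMK}. For $q$ odd and $1\le\ell\le n$, let $\G_{n,\ell}(\FF_q)$ be the graph on $\SL_n(\FF_q)$ that joins $x$ and $y$ when $\rk(x+y)\le n-\ell$. Define $\overline{\G}_{n,\ell}(\FF_q)$ in the same way on $\GL_n(\FF_q)$. Tomon~\cite{Tomon} proved that $(q/4)^{\lfloor n/2\rfloor}\le\chi(\overline{\G}_{n,1}(\FF_q))\ll q^{n^2-n}$. Nica~\cite{Nica} raised the lower bound to order $q^{n-1}$ and asked to narrow the remaining gap. In~\cite{BMK} the order $q^{n-1}$ was established for $\G_{2,1}$ and tentatively suggested for $\G_{n,1}$, and large $\ell$ was left open.

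\begin{theorem}\label{sing}
For all odd $q$ and $1\le\ell\le n$, with constants depending only on $n$,
\[ \chi(\G_{n,\ell}(\FF_q))\asymp\chi(\overline{\G}_{n,\ell}(\FF_q))\asymp q^{\binom{n-\ell+1}{2}}. \]
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{QR} and~\ref{SL}, Theorem~\ref{tri} in Section~\ref{depth}, and Theorem~\ref{sing} in Section~\ref{NS}.

\section{Quasirandom groups and small representations}\label{QR}
Put $G=\GG(\FF_q)$ and $S=\SS(\FF_q)$. The word \emph{general} means outside a proper Zariski closed set. Dimensions and geometric irreducibility, including those of general fibres, survive reduction modulo large primes. The \emph{complexity} of a variety or morphism bounds the number of variables and the number and degrees of its defining polynomials. We freely use the Lang--Weil bound~\cite{LW}: a variety of bounded complexity and dimension $e$ has $O(q^e)$ points, and $q^e+O(q^{e-1/2})$ points if it is geometrically irreducible.

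Norms of functions are taken with respect to the uniform probability measure, and representations are unitary. For a real function $w$ on $G$, put $\widehat w(\rho)=\EE_g w(g)\rho(g)$, and let $w_\rho$ be its $\rho$-isotypic component. The next lemma is Gowers' argument.

\begin{lemma}\label{mix}
Let $w$ be supported on $S$ and have mean $1$. If $\|\widehat w(\rho)\|\le\lambda$ for every non-trivial irreducible $\rho$, then $\chi(\Cay(G,S))\ge1/\lambda$. Moreover $\|\widehat w(\rho)\|^2\le\|w_\rho\|_2^2/\dim\rho$.
\end{lemma}
\begin{proof}
An independent set $A$ of density $\alpha$ satisfies $0=\EE_{x,g}1_A(x)w(g)1_A(xg)\ge\alpha^2-\lambda\alpha$. The last assertion follows from Plancherel's formula.
\end{proof}

Assume that $1\le m<r$, and put $\mu=(|G|/|S|)1_S$, so that $\|\mu\|_2^2\asymp q^m$. By~\cite{LS,TZ}, every non-trivial irreducible representation of $G$ has dimension $\gg q^{r+1}$, apart from the following ones. They have dimension $\asymp q^r$, and we call them \emph{small}:
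\begin{itemize}
\item for $\GG=\SL_{r+1}$, the non-trivial constituents of $L^2(\FF_q^{r+1}\setminus0)$, each of which occurs once;
\item for $\GG=\Sp_{2r}$, the four Weil representations, of dimensions $(q^r\pm1)/2$.
\end{itemize}
By Lemma~\ref{mix}, the lower bound in Theorem~\ref{main} holds as soon as
\begin{equation}\label{goal}
\|\mu_\rho\|_2^2\ll q^{m-1}\qquad\text{for all small }\rho.
\end{equation}
We now prove this for symplectic groups, by restricting to $\SL_2$.

\begin{lemma}\label{square}
Let $X\subset\SL_2$ be an irreducible closed surface over an algebraically closed field of odd characteristic. Then $F(s,t)=\det(s-t)$ is neither zero nor a square in the function field of $X\times X$.
\end{lemma}
\begin{proof}
We have $F=2-\langle s,t\rangle$, where $\langle\,,\rangle$ is the non-degenerate symmetric form with $\langle t,t\rangle=2\det t$. Suppose that $F=R^2$. Then $R$ is regular at pairs of smooth points, so there $dF$ vanishes wherever $F$ does. Fix a smooth point $t$. Every smooth $s$ with $F(s,t)=0$ lies on the affine line $L=\{s: s\perp T_tX,\ \langle s,t\rangle=2\}$, which passes through $t$. These $s$ form a set of positive dimension, so $L\subseteq X$.

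For smooth $s$, the restriction of $F(s,\cdot)$ to $L$ is a square of degree at most one, hence constant. Thus $X$ is orthogonal to the direction of $L$, which is a matrix of rank one because $L\subset\SL_2$. After a two-sided translation, $X$ is the upper triangular group. There $F=-(s_{11}-t_{11})^2/(s_{11}t_{11})$, which is not a square.
\end{proof}

Let $K=\SL_2(\FF_q)$. Let $\Pi$ be the projection of $L^2(K)$ onto the isotypic components of the four irreducible characters of degree $(q\pm1)/2$.

\begin{lemma}\label{SL2}
For closed $X\subseteq\SL_2$ of bounded complexity, $\Sigma(X):=\sum_{g\in K}|\Pi1_{X(\FF_q)}(g)|^2\ll q^{\dim X-1}$.
\end{lemma}
\begin{proof}
We have $\Sigma(X)=|K|^{-1}\sum_{s,t\in X(\FF_q)}\Theta(s^{-1}t)$, where $\Theta=\sum\theta(1)\theta$ is summed over the four characters. Let $\varepsilon$ be the quadratic character of $\FF_q$. The character table~\cite[\S38]{Dorn} shows that $\Theta(\pm1)=O(q^2)$, that $\Theta=O(q)$ elsewhere, and that $\Theta(g)=q\,\varepsilon(\tr g-2)+O(1)$ when $\tr g\ne\pm2$. This settles $\dim X\le1$, and $\Sigma(\SL_2)=0$.

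Suppose that $\dim X=2$. Sets of $O(q)$ points contribute $O(q)$, so we may assume that $X$ is geometrically irreducible. Since $\tr(s^{-1}t)-2=-\det(s-t)$, Lemma~\ref{square} and Lang--Weil give $\Sigma(X)\ll q^{3/2}$.

To improve this, let $\tau_{b,v}$ be the map $x\mapsto x+b\det(v,x)v$. Put $N_b(g)=\#\{v\in\FF_q^2:g\tau_{b,v}\in X\}$ and $D=N_1-N_a$, where $a$ is a non-square. An irreducible character takes the same value on the two non-trivial unipotent classes, unless it is one of our four, in which case the values differ by $\sqrt q$ in modulus. Hence
\[ \sum_g|D(g)|^2\asymp q^3\,\Sigma(X)\ll q^{9/2}. \]
By~\cite{CDM}, the non-empty members of a definable family have $cq^d+O(q^{d-1/2})$ points, where $(c,d)$ ranges over a finite set, $d$ is an integer, and each case is definable. Also $N_1(g)=q^2$ if and only if $N_a(g)=q^2$. So there is a set $E$, in a fixed definable family, such that $|D|\asymp q$ on $E$ and $D=O(q^{1/2})$ off $E$. The display gives $|E|\ll q^{5/2}$, and then $|E|\ll q^2$ by~\cite{CDM} again. Therefore $\sum|D|^2\ll q^4$ and $\Sigma(X)\ll q$.
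\end{proof}

\begin{proposition}\label{Sp}
The estimate~\eqref{goal} holds for $\GG=\Sp_{2r}$.
\end{proposition}
\begin{proof}
Embed $K$ as the symplectic group of a hyperbolic plane. A Weil representation of $G$ restricts to a sum of Weil representations of $K$, which are the four above. Hence $\|\mu_\rho\|_2\le\|\Pi\mu\|_2$, where $\Pi$ is applied on each coset $gK$. The cosets with $\dim(\SS\cap g\SL_2)=e$ number $O(q^{\dim\SS-e})$. Lemma~\ref{SL2} now gives $\sum_G|\Pi1_S|^2\ll|S|/q$, which is~\eqref{goal}.
\end{proof}

\section{Special linear groups}\label{SL}
Now let $\GG=\SL_n$, where $n=r+1\ge3$, and let $V=\CC^n$. Call $\SS$ \emph{ruled} if, for general $s\in\SS$, there is a non-zero $u\in V$ with $s\Stab(u)\subseteq\SS$, or if the same holds with covectors in place of vectors. The automorphism $g\mapsto{}^tg^{-1}$ exchanges the two alternatives, and we use it without comment. We prove~\eqref{goal} when $\SS$ is not ruled, and treat ruled varieties directly.

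Let $\Fl=\{([v],[\phi])\in\PP(V)\times\PP(V^*):\phi(v)=0\}$. The transvections $1+v\otimes\phi$, $\phi(v)=0$, form a group $U_v\cong\CC^r$ when $v$ is fixed, and a group $U^\phi$ when $\phi$ is fixed.

\begin{lemma}\label{ruled}
Suppose that $\SS$ is not ruled.
\begin{enumerate}
\item[(i)] The set $B=\{(s,[v]):sU_v\subseteq\SS\}$ has codimension at least $2$ in $\SS\times\PP(V)$.
\item[(ii)] If $m\ge2$, then $\dim(\SS\cap sU_v)\le r-2$ for general $(s,[v])\in\SS\times\PP(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a smooth point $s$, identify the tangent space of $\SS$ with $T_s\subset\mathfrak{sl}_n$ by left translation. Its annihilator $N_s\subset\mathfrak{gl}_n/\CC$ has dimension $m$. The map $X\mapsto\phi Xv$ identifies $\mathfrak{gl}_n/\CC$ with the sections of $\mathcal O(1,1)$ on $\Fl$, and the base locus of $N_s$ is $\{v\otimes\phi\in T_s\}$. Effective divisors on $\Fl$ have bidegree $(a,b)$ with $a,b\ge0$. Consequently a divisor in the base locus is either the zero set of a generator of $N_s$, with $m=1$, or has the form $\psi(v)=0$ or $\phi(u)=0$. If $\psi(v)=0$ is such a divisor, then
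\begin{equation}\label{conormal}
N_s=W_s\otimes\psi_s\qquad\text{with }\psi_s=\psi,\ W_s\subseteq V,\ \dim W_s=m.
\end{equation}

Suppose that (ii) fails. General fibres of $\SS\to\GG/U_v$ are equidimensional, so $\dim(T_s\cap\operatorname{Lie}U_v)\ge r-1$ for general $(s,v)$. The base locus then contains a divisor, and up to duality~\eqref{conormal} holds for general $s$.

Suppose that (i) fails. The variety $\SS$ is not invariant under a general $U_v$, since these groups generate $\GG$. So $B$ is a proper subset. It has no component $D\times\PP(V)$ with $D$ a divisor of $\SS$, since otherwise $\SS=\overline{DU_v}$ for general $v$. Thus, for general $s$, the base locus contains a divisor pulled back from $\PP(V)$. Hence~\eqref{conormal} holds, and $sU_v\subseteq\SS$ for all $v\in\ker\psi_s$.

In both cases we show that $\SS$ is ruled. Locally we may choose $\psi=\psi_s$ and a basis of $W_s$ holomorphically in $s$. Put $\mathfrak h=\{Y\in\mathfrak{sl}_n:\psi Y=0\}\subseteq T_s$. This is the Lie algebra of $\Stab(\psi)$. It is spanned by the $v\otimes\phi$ with $\psi(v)=\phi(v)=0$, and $\mathfrak hu=\ker\psi$ for every $u\ne0$. For a section $u$ of $W$, the form $\psi\,s^{-1}ds\,u$ vanishes on $\SS$. Evaluating its exterior derivative on $Y,Y'\in\mathfrak h$ gives
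\begin{equation}\label{sym}
(\partial_Y\psi)Y'u=(\partial_{Y'}\psi)Yu .
\end{equation}
We claim that $\partial_Y\psi$ vanishes on $\ker\psi$ for all $Y\in\mathfrak h$. If $m\ge2$, each $Y=v\otimes\phi$ kills some non-zero $u\in W_s$, and~\eqref{sym} proves the claim.

If $m=1$, then~\eqref{sym} defines a symmetric bilinear form $b(Yu,Y'u)=(\partial_Y\psi)Y'u$ on $\ker\psi$. Given $v\in\ker\psi\setminus\CC u$, take $Y=v\otimes\phi$ with $\phi(v)=0$ and $\phi(u)=1$. The line $s_t=s(1+tY)$ lies in $\SS$, so $\psi_{s_t}(v)\phi(u_{s_t})=0$. Hence $\psi_{s_t}(v)=0$ for small $t$, which gives $b(v,v)=0$. Thus $b=0$, proving the claim.

It follows that a general fibre of $s\mapsto[\psi_s]$ is everywhere tangent to the left-invariant vector fields of a fixed algebra $\mathfrak h$. As $\Stab(\psi_s)$ is connected and $\SS$ is closed, $s\Stab(\psi_s)\subseteq\SS$.
\end{proof}

Over $\FF_q$, let $\mu_v(g)$ be the mean of $\mu$ on $gU_v$. Averaging over $U_v$ and then over $[v]$ acts on an irreducible $\rho$ by a scalar $x_\rho\ge0$. It equals $q^{-r}+(1-q^{-r})y_\rho$, where $y_\rho$ is the character ratio at a transvection. By Gurevich and Howe~\cite[Section~3.1]{GH}, restricted from $\GL_n$ to $\SL_n$,
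\begin{equation}\label{ratio}
x_\rho=(1+o(1))/q\ \text{ for small }\rho,\qquad x_\rho=o(1/q)\ \text{ for all other }\rho\ne1 .
\end{equation}
For uniformly random $s\in S$, $[v]$ and $\tau\in U_v$ we have
\begin{equation}\label{var}
\sum_{\rho\ne1}x_\rho\|\mu_\rho\|_2^2=\EE_{g,v}(\mu_v(g)-1)^2=\frac{|G|}{|S|}\Pr[s\tau\in S]-1 .
\end{equation}

\begin{lemma}\label{irr}
If $m=1$, then for general $g\in\GG$ and $([v],[\phi])\in\Fl$, at least one of $\SS\cap gU_v$ and $\SS\cap gU^\phi$ is an irreducible hypersurface.
\end{lemma}
\begin{proof}
Let $I$ be the variety of $(g,[v],[\phi],\tau)$ with $\tau\in U_v\cap U^\phi$ and $g\tau\in\SS$. It is irreducible. It is dominant and generically finite over $\GG\times\Fl$, because $\SS$ is not invariant under a general root subgroup. Its general fibre $\Omega$ is the intersection of $\SS$ with the line $g(U_v\cap U^\phi)$.

The general fibre $I_g$ of $I\to\GG$ is irreducible. Otherwise, for suitable large $q$, a positive proportion of $g\in G$ would have all components of $I_g$ defined over $\FF_q$, and then $\EE_v\mu_v(g)\ge2-o(1)$. But $\|\EE_v\mu_v-1\|_2^2=\sum_{\rho\ne1}x_\rho^2\|\mu_\rho\|_2^2\ll1/q$ by~\eqref{ratio}. So, for fixed general $g$, the monodromy of $I_g\to\Fl$ is transitive on $\Omega$.

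Write $\sim_1$ for the relation on $\Omega$ of lying on the same component of $\SS\cap gU_v$, and $\sim_2$ for the analogous relation for $gU^\phi$. These are monodromy-invariant equivalence relations. Their classes correspond to the components, because the line is general. Since $\Fl$ is simply connected, the monodromy group is generated by conjugates of small loops around prime divisors. Every prime divisor dominates $\PP(V)$ or $\PP(V^*)$. In the first case the loop can be taken with $v$ fixed, so it preserves each $\sim_1$-class. In the second case it preserves each $\sim_2$-class. Hence the equivalence relation generated by $\sim_1$ and $\sim_2$ has a single class.

Suppose that each relation has more than one class. Then neither contains the other. Their union is not $\Omega\times\Omega$, since a disconnected graph has connected complement. So there are pairs related only by $\sim_1$, only by $\sim_2$, and by neither. The variety $J$, consisting of a point of $\GG\times\Fl$ and an ordered pair of distinct points of $\SS$ on the corresponding line, thus has at least three components dominating $\GG\times\Fl$. For suitable large $q$ we get $|J(\FF_q)|\ge(3-o(1))|G||\Fl(\FF_q)|$. On the other hand, \eqref{ratio} and~\eqref{var} give $\Pr[s\tau\in S]\le(2+o(1))/q$, whence
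\[ |J(\FF_q)|\le q^2|S||\Fl(\FF_q)|\Pr[s\tau\in S]\le(2+o(1))|G||\Fl(\FF_q)| . \]
This is a contradiction.
\end{proof}

\begin{proposition}\label{notruled}
If $\SS$ is not ruled, then~\eqref{goal} holds.
\end{proposition}
\begin{proof}
By~\eqref{ratio} it suffices to show that~\eqref{var} is $O(q^{m-2})$. Let $m\ge2$. By Lemma~\ref{ruled}, the density of $S$ in $sU_v$ is $O(q^{-2})$ for all but a proportion $O(q^{-1})$ of pairs $(s,[v])$. It is $O(q^{-1})$ outside $B$, and $B$ has proportion $O(q^{-2})$. So $\Pr[s\tau\in S]\ll q^{-2}$, as required.

Let $m=1$. By Lemma~\ref{irr} and duality, we may assume that $\mu_v(g)=1+O(q^{-1/2})$ for all but a proportion $O(q^{-1})$ of pairs $(g,[v])$. Outside $B$ we have $\mu_v(g)=O(1)$. On $B$, which has proportion $O(q^{-3})$ among these pairs, we have $\mu_v(g)=O(q)$. So the middle expression in~\eqref{var} is $O(q^{-1})$.
\end{proof}

\begin{proposition}\label{isruled}
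If $\SS$ is ruled and $m<r$, then $\chi(\Cay(G,S))\gg q^{(r-m+1)/2}$.
\end{proposition}
\begin{proof}
We may assume that $s\Stab(u)\subseteq\SS$ for general $s$ and a vector $u$. Then $N_s\subseteq u\otimes V^*$, which determines $[u]$. So $s\mapsto[u]$ is a rational map over $\QQ$. The closure $Z$ of the set of pairs $(u,su)$ in $(V\setminus0)^2$ is geometrically irreducible and defined over $\QQ$. The cosets $C(u,u')=\{g:gu=u'\}$, $(u,u')\in Z$, lie in $\SS$ and cover a dense subset of it. They have codimension $n$ and do not change when $(u,u')$ is scaled, so $\dim Z\ge r-m+2$. Let $Y_1,Y_2\subseteq\PP(V)$ be the closures of the two projections of $Z$, of dimensions $y_1,y_2$. Since $\dim Z\le y_1+y_2+2$, we have $y_1+y_2\ge r-m$.

\emph{Case 1: $y_1+y_2\ge r-m+1$.} Choose $(u,u')$ uniformly among the $\FF_q$-points of a dense open subset of $Z$ on which both projections have equidimensional fibres. Let $w$ be the density of a uniform element of $C(u,u')$. Let $P_u$ be the projection onto the $\Stab(u)$-fixed vectors of a non-trivial irreducible $\rho$. Its rank is at most one by Frobenius reciprocity, so $\sum_{[u]\in\PP^r(\FF_q)}P_u$ is a scalar of size $O(1)$. Each value of $[u]$ has probability $O(q^{-y_1})$, and similarly for $[u']$. The mean of $\rho$ on $C(u,u')$ is $P_{u'}\rho(g)P_u$ for any $g\in C(u,u')$. By Cauchy--Schwarz,
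\[ \|\widehat w(\rho)\|\le\|\EE P_u\|^{1/2}\|\EE P_{u'}\|^{1/2}\ll q^{-(y_1+y_2)/2}, \]
and Lemma~\ref{mix} applies.

\emph{Case 2: $y_1+y_2=r-m$.} Now $Z$ is the product of the cones over $Y_1$ and $Y_2$. So $g\in\SS$ whenever $gY_1$ meets $Y_2$. In particular $Y_1\cap Y_2=\emptyset$. Let $A$ be an independent set of density $\alpha>0$. The sets $AY_1(\FF_q)$ and $AY_2(\FF_q)$ are disjoint. Let $W\subset\FF_q^n\setminus0$ be the cone over the first, let $\beta=|W|/q^n$, and put $h=1_W-\beta$. On the additive group $M_n(\FF_q)$ define
\[ \xi_i(x)=\EE_{[u]\in Y_i(\FF_q)}h(xu). \]
Pairwise independence gives $\|\xi_i\|_2^2=\beta(1-\beta)/|Y_i(\FF_q)|$. On $\FF_q^*A$, which has density $\gg\alpha$, we have $|\xi_1\xi_2|=\beta(1-\beta)$.

The Fourier transform of $\xi_i$ is supported on the closed cone $R_i=\{u\otimes\phi:[u]\in Y_i,\ \phi\in V^*\}$. Since $R_1\cap R_2=\{0\}$, addition $R_1\times R_2\to M_n$ is a finite morphism, so its fibres have bounded size. Parseval and Cauchy--Schwarz give $\|\xi_1\xi_2\|_2^2\ll\|\xi_1\|_2^2\|\xi_2\|_2^2$. Hence $\alpha\ll q^{-(r-m)}\le q^{-(r-m+1)/2}$.
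\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows from Lemma~\ref{mix} and Propositions~\ref{Sp}, \ref{notruled} and~\ref{isruled}.

For the converse put $c=\lceil(r-m+1)/2\rceil$ and $m'=n-2c\in\{m,m-1\}$. Consider the first $n-c$ columns of a matrix $g$. Write their first row as $(a_0\mid a_1)$ and their last $c$ rows as $(M_0\mid M_1)$, with blocks of widths $m'$ and $c$. Put $\Delta=\det M_1$. Define $\SS\subset\SL_n$ by the $m'$ equations
\[ \Delta^2a_0-\Delta\,a_1\operatorname{adj}(M_1)M_0=(-1,0,\dots,0), \]
together with $\Delta=1$ if $m'=m-1$. These force $\Delta\ne0$, so $1\notin\SS$. They express $a_0$ in terms of the other entries, so they define an irreducible variety of codimension $m$ in $M_n$, which meets $\GL_n$. They do not involve the second row. By scaling that row we see that $\SS$ is geometrically irreducible of codimension $m$ in $\SL_n$.

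Let $U=\langle e_1,\dots,e_{n-c}\rangle$. If $g\in S$ and $u,gu\in U$, solving for the last $c$ coordinates of $u$ gives $(gu)_1=-\Delta^{-2}u_1$. (For $m'=0$ it gives $u=0$.) For $x\in G$, the reduced echelon basis of $xU$ consists of vectors having one coordinate equal to $1$ and at most $c$ other non-zero coordinates. There are $O(q^c)$ such vectors in all. Choose a basis vector $z$ with $(x^{-1}z)_1\neq0$, and colour $x$ by $z$ and the quadratic character of $(x^{-1}z)_1$. If $x$ and $y=xg$, $g\in S$, receive the same $z$, then $u=y^{-1}z$ and $gu=x^{-1}z$ lie in $U$. For $q\equiv3\pmod4$ the two quadratic characters then differ, so the colouring is proper.
\end{proof}

\section{Cayley graphs in arbitrary codimension}\label{depth}
We begin with the spectral estimate behind Theorem~\ref{tri}.

\begin{theorem}\label{weil}
Let $X$ be a smooth, geometrically irreducible affine variety over $\FF_q$, and let $\varphi:X\to\GL_n$ be a morphism with $1\in\varphi(X(\FF_q))$. Suppose that both have complexity at most $M$, and that $p$ is large in terms of $M$. Let $\HH$ be the algebraic group generated by $\varphi(X)$, and let $\Lambda$ be the finite group generated by $\varphi(X(\FF_q))$. Then $\Lambda$ is normal in $\HH(\FF_q)$, with abelian quotient of exponent $O_M(1)$, and every non-trivial irreducible representation $\rho$ of $\Lambda$ satisfies
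\[ \bigl\|\EE_{x\in X(\FF_q)}\rho(\varphi(x))\bigr\|\ll_M q^{-1/2}. \]
\end{theorem}
\begin{proof}
Let $e=\dim X$, and define $w_j:X^{2j}\to\HH$ by $w_j(x)=\varphi(x_1)\varphi(x_2)^{-1}\cdots\varphi(x_{2j-1})\varphi(x_{2j})^{-1}$. The group $\HH$ is connected, and $w_{j_0}$ is surjective for some $j_0=O(1)$. So $\HH$ has bounded complexity. We work with $\ell$-adic complexes over $\overline{\FF}_q$.

Call a rank one local system $\LL$ on $\HH$ \emph{exceptional} if $\varphi^*\LL$ is constant and the pullback of $\LL$ under multiplication is $\LL\boxtimes\LL$. The image of $\pi_1(X^{2j_0})$ in $\pi_1(\HH)$ has bounded index, at most the number of components of the geometric generic fibre of $w_{j_0}$. Hence exceptional sheaves have bounded order. A Frobenius-stable one, normalized at $1$, has as trace function a character of $\HH(\FF_q)$ that is trivial on $\Lambda$. Call these characters exceptional too.

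Let $\pi,a_\pm:\HH\times X\to\HH$ send $(g,x)$ to $g$ and $g\varphi(x)^{\pm1}$, and put $\Phi_\pm=\pi_!a_\pm^*$. The three maps are smooth with connected fibres of dimension $e$. By~\cite[4.2.4--4.2.6]{BBD}, the functors $a_\pm^*[e]$ and $\pi^*[e]$ preserve simple perverse sheaves, and $\pi_!$ raises perverse degrees by at most $e$. So, for a simple perverse sheaf $K$, the complex $\Phi_\pm K$ lies in perverse degrees at most $2e$.

We claim that degree $2e$ occurs only if $K$ is a shift of an exceptional sheaf. If it occurs, there is a non-zero map $\Phi_\pm K[2e]\to K'$ with $K'$ simple. By adjunction and simplicity, $a_\pm^*K\cong\pi^*K'$. Restricting to a point with $\varphi(x)=1$ gives $K'\cong K$. Iterating, the pullbacks of $K$ under $(g,x)\mapsto gw_{j_0}(x)$ and $(g,x)\mapsto g$ are isomorphic. Thus $K$ is translation invariant, hence a shift of an irreducible local system $\LL$, and $w_{j_0}^*\LL$ and $\varphi^*\LL$ are constant. The monodromy group of $\LL$ then has bounded order, which is prime to $p$. A connected Galois \'etale cover of $\HH$ of degree prime to $p$ is a central isogeny~\cite[Proposition~1.1]{BS}. So $\LL$ is exceptional, as claimed.

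Let $\mathcal C_i$ be the class of complexes whose perverse cohomology in degrees above $i$ has only shifted exceptional sheaves as composition factors. For exceptional $\LL$ we have $\Phi_\pm\LL=\LL\otimes R\Gamma_c(X)$. With the claim, this gives $\Phi_\pm\mathcal C_i\subseteq\mathcal C_{i+2e-1}$. Starting from the skyscraper sheaf at $1$, we find that
\[ K_j=(\Phi_+\Phi_-)^j\delta_1\in\mathcal C_J,\qquad J=2j(2e-1). \]
The stalk of $K_j$ at $g^{-1}$ is $R\Gamma_c(w_j^{-1}(g))$. A complex in perverse degrees at most $J$ lies in ordinary degrees at most $J$. So the cohomology sheaves of $K_j$ above degree $J$ are successive extensions of exceptional sheaves. Their trace functions are linear combinations of exceptional characters, since constituents moved by Frobenius contribute nothing to the trace.

Sawin~\cite[Theorem~1.1 and Section~6]{Sawin} defines a complexity $c(K)$ that bounds the total dimension of every stalk, up to a constant. It satisfies $c(u^*K),c(u_!K)\ll c(K)$ for morphisms $u$ of bounded complexity. Hence the stalks of $K_j$ have total dimension at most $C^j$, where $C=C(M)$. Frobenius eigenvalues on $H^i_c$ have modulus at most $q^{i/2}$~\cite{Deligne}. The trace formula now shows that $|w_j^{-1}(g)(\FF_q)|$ differs from a linear combination of exceptional characters by at most $C^jq^{j(2e-1)}$.

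Let $\rho$ be an irreducible representation of $\HH(\FF_q)$ other than an exceptional character, and put $T=\sum_x\rho(\varphi(x))$. By orthogonality,
\[ \|T\|^{2j}=\Bigl\|\sum_g|w_j^{-1}(g)(\FF_q)|\,\rho(g)\Bigr\|\le|\HH(\FF_q)|\,C^jq^{j(2e-1)}. \]
Letting $j\to\infty$ gives $\|T\|\le C^{1/2}q^{e-1/2}$. In particular $\rho$ has no non-zero $\Lambda$-fixed vector. So $\Lambda$ is the common kernel of the exceptional characters. Finally, every non-trivial irreducible representation of $\Lambda$ occurs in such a $\rho$.
\end{proof}

For any $s\in\SS$ we have $\SS\subseteq s\HH_1$, and $s^{-i}(s^{-1}x)s^i\in\SS^{-j}\SS^j$ for $x\in\SS$ and $0\le i<j$. It follows that
\begin{equation}\label{chain}
\HH_j=\langle s^{-i}\HH_1s^i:0\le i<j\rangle .
\end{equation}
The chain stabilizes, and each $\HH_j$ is generated in boundedly many steps. So these groups and the depth are compatible with reduction modulo large primes.

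\begin{proof}[Proof of Theorem~\ref{tri}]
Fix a smooth affine dense open $X\subseteq\SS$ over $\QQ$, and take $s\in X(\FF_p)$. Let $\mathbf N$ be the limit of the $\HH_j$. By~\eqref{chain}, $\SS$ normalizes $\mathbf N$ and lies in $s\mathbf N$. If $\SS$ generates $\GG$, then $\mathbf N$ is normal and non-trivial, so $\mathbf N=\GG$ and $k<\infty$. If $k=\infty$, then $s\notin\mathbf N$. Each component of the graph then maps homomorphically to a cycle or an edge, namely the Cayley graph of $\langle s\rangle\mathbf N(\FF_q)/\mathbf N(\FF_q)$ with generator $s$. This proves (c).

\emph{Upper bounds.} Let $1\le k<\infty$ and $H_j=\HH_j(\FF_q)$. For $j\geq1$, call a colouring $c$ of $G$ \emph{$j$-good} if it is right $H_j$-invariant and $c(x)\ne c(xs)$ for all $x$. Call it $0$-good if it is proper. Since $s\notin H_k$, the map $x\mapsto xH_k$ is $k$-good.

Suppose that $c$ is $(j+1)$-good, and that its colours are $\lfloor t/2\rfloor$-subsets of $\{1,\dots,t\}$. Put $c'(x)=\min(c(x)\setminus c(xs))$. This is right $H_j$-invariant by~\eqref{chain}. For $y\in xsH_1$ we have $c'(y)\in c(y)=c(xs)$, so $c'(y)\ne c'(x)$. Hence $c'$ is $j$-good. Each such step replaces the number of colours by $(1+o(1))$ times its logarithm. After $k$ steps we obtain $\chi_q\le(1+o(1))\log^{(k)}|G|$, which gives the upper bounds.

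\emph{Lower bounds.} Let $k<\infty$. For $1\le j\le k+1$ define $\varphi_j(x_0,\dots,x_{j-1})=\prod_{i<j}s^{-i}(s^{-1}x_i)s^i$ on $X^j$. Its image generates $\HH_j$. Let $\Lambda_j$ be the group generated by the image of $X(\FF_q)^j$, and put $\Lambda_0=1$. Then $\Lambda_{j+1}=\langle\Lambda_j,s^{-1}\Lambda_js\rangle$ for $j\ge1$.

We first check that $s\in\Lambda_{k+1}$. If $\SS$ generates $\GG$, then $\Lambda_{k+1}=G$ by Theorem~\ref{weil}, because $G$ is perfect. In general, the exponent of $\HH_{k+1}(\FF_q)/\Lambda_{k+1}$ divides a fixed integer $N$. The $N$th power map on $\HH_{k+1}$ is dominant, so $s=a^Nb^N$ has a solution. As this equation has bounded complexity, it has a solution over an extension of $\FF_p$ of bounded degree. So $s\in\Lambda_{k+1}$ when $f$ is divisible by a suitable $f_0$.

On $L^2(G)$, let $P_j$ and $P_j'$ be the projections onto the functions that are right invariant under $\Lambda_j$ and $s^{-1}\Lambda_js$, respectively. Let $T$ average right translation over $s^{-1}X(\FF_q)$. Apply Theorem~\ref{weil} to $\varphi_j$, to its conjugate by $s$, and to their product on $X^{2j}$. We obtain $\lambda\ll q^{-1/2}$ with $\lambda<1$ and
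\begin{equation}\label{angle}
\|T-P_1\|\le\lambda,\qquad\|P_j'P_j-P_{j+1}\|\le\lambda\quad(1\le j\le k).
\end{equation}

Let $c_0$ be a proper colouring with $t_0$ colours, and put $t_{j+1}=2^{t_j}$. We construct right $\Lambda_j$-invariant maps $c_j$, for $j\le k$, with $t_j$ possible values. Put $\eta_0=\lambda$, and $\eta_j=\lambda+\Pr_x[c_j(x)=c_j(xs)]$ for $j\geq1$. Given $c_j$, let $h_i$ be the indicator functions of its classes, and put $h_i^s(x)=h_i(xs^{-1})$. For $j=0$ we have $\langle h_i^s,Th_i\rangle=0$. For $j\ge1$ we have $\langle h_i^s,P_j'P_jh_i\rangle=\langle h_i^s,h_i\rangle$. In either case~\eqref{angle} gives
\begin{equation}\label{defect}
\sum_i\langle h_i^s,P_{j+1}h_i\rangle\le\eta_j .
\end{equation}
For $j<k$ set $c_{j+1}(x)=\{i:P_{j+1}h_i(x)\ge\delta\}$, where $\delta=\sqrt{\eta_j/t_j}$. Then $\Pr[c_j(x)\notin c_{j+1}(x)]\le t_j\delta$, while $\Pr[c_j(x)\in c_{j+1}(xs)]\le\eta_j/\delta$ by~\eqref{defect}. One of these events occurs whenever $c_{j+1}(x)=c_{j+1}(xs)$. So $\eta_{j+1}\le3\sqrt{t_j\eta_j}$, and by induction $\eta_j\le9t_j\lambda^{2^{-j}}$.

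For $j=k$ we have $s\in\Lambda_{k+1}$, so the left side of~\eqref{defect} equals $\sum_i\|P_{k+1}h_i\|_2^2\ge1/t_k$. If $k=0$, this says that $t_0\ge1/\lambda$, proving (a). If $k\ge1$, it gives $t_k^2\gg q^{2^{-k-1}}$. Since $t_0=\log^{(k)}t_k$, this proves (b).
\end{proof}

\section{Non-singular graphs}\label{NS}
Like Nica~\cite{Nica}, we use the additive characters of $M_n(\FF_q)$. The gain comes from weighting the edges by a polynomial, as in Delsarte's method~\cite{Delsarte}, and from the following lemma. Fix a non-trivial additive character $\psi$ of $\FF_q$. For non-empty $A\subseteq\SL_n(\FF_q)$ put $\widehat A(Y)=\EE_{x\in A}\psi(\tr Yx)$, so that $\sum_Y|\widehat A(Y)|^2=q^{n^2}/|A|$.

\begin{lemma}\label{uncert}
We have $\displaystyle\sum_{\det Y=0}|\widehat A(Y)|^2\le\frac{n}{q-1}\cdot\frac{q^{n^2}}{|A|}$.
\end{lemma}
\begin{proof}
Let $\GL_n(\FF_q)$ act on $L^2(M_n(\FF_q))$ by left multiplication. The characters $\psi(\tr Yx)$ with $Y$ singular span an invariant subspace. If $Yv=0$, the character is fixed by the group $\{g:\operatorname{im}(g-1)\subseteq\FF_qv\}$. So every irreducible constituent of this subspace has a Harish-Chandra restriction to $\GL_1\times\GL_{n-1}$ that contains a representation trivial on $\GL_1$. It therefore belongs to the set $\mathcal R$ of representations whose cuspidal support contains the trivial character of $\GL_1$.

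The cuspidal support of an irreducible $\rho$ is unique and has at most $n$ members. So at most $n$ of the $q-1$ characters $\theta$ of $\FF_q^*$ satisfy $\rho\otimes(\theta\circ\det)\in\mathcal R$. Multiplication by $\theta\circ\det$ fixes $1_A$, so the isotypic components of $1_A$ at $\rho$ and at its twists have equal norms. Averaging over $\theta$ shows that the components in $\mathcal R$ carry at most a fraction $n/(q-1)$ of $\|1_A\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}]
Put $\kappa=n-\ell+1$. Since $\G_{n,\ell}$ is a subgraph of $\overline{\G}_{n,\ell}$, it suffices to bound the first from below and the second from above.

For the lower bound we may assume that $\kappa\ge2$. Let $A\subseteq\SL_n(\FF_q)$ be independent. Then $\rk(x+y)\ge\kappa$ for all $x,y\in A$, including $x=y$ because $q$ is odd. The function $Y\mapsto q^{-i\rk Y}$ is the Fourier transform of the distribution of a sum of $i$ independent matrices $u\otimes\phi$, with $u$ and $\phi$ uniform. Such a sum has rank at most $i$. Hence
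\[ \sum_Yq^{-i\rk Y}\widehat A(Y)^2=0\qquad(0\le i<\kappa). \]
Put $F(t)=\prod_{i=1}^{\kappa-1}(1-q^it)$. As $F-1$ has degree less than $\kappa$, we obtain
\[ |F(1)-1|\le\sum_{Y\ne0}\bigl|F(q^{-\rk Y})-1\bigr|\,|\widehat A(Y)|^2 . \]
If $1\le\rk Y<\kappa$, then $Y$ is singular and $F(q^{-\rk Y})=0$. If $\rk Y\ge\kappa$, then $|F(q^{-\rk Y})-1|\le1/(q-1)$. Lemma~\ref{uncert} therefore gives
\[ \prod_{i=1}^{\kappa-1}(q^i-1)-1\le\frac{n+1}{q-1}\cdot\frac{q^{n^2}}{|A|}. \]
Thus $A$ has density $O(q^{-\binom\kappa2})$ in $\SL_n(\FF_q)$, as required.

For the upper bound, choose $\sigma:\FF_q^*\to\{\pm1\}$ with $\sigma(-t)=-\sigma(t)$. Let $B\subseteq\GL_\kappa(\FF_q)$ be the upper triangular group, and fix representatives of its left cosets. For $x\in\GL_n(\FF_q)$ choose an invertible $\kappa\times\kappa$ submatrix, and write it as $\gamma b$, with $\gamma$ a representative and $b\in B$. Colour $x$ by the position of the submatrix, by $\gamma$, and by the signs $\sigma(b_{ii})$. If $x$ and $y$ have the same colour, then $x+y$ has a submatrix $\gamma(b+b')$ in which $b+b'$ is triangular with non-zero diagonal entries. So $\rk(x+y)\ge\kappa$. The number of colours is at most $\binom n\kappa^22^\kappa|\GL_\kappa(\FF_q)/B|\ll q^{\binom\kappa2}$.
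\end{proof}

\end{document}
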